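\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Links and Matroids for the Traveling Salesman's Tours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jin, Klein and Williamson proved the $4/3$ conjecture for the half-integral cycle cut solutions of the subtour elimination linear program. We round \emph{all} cycle cut solutions, with arbitrary fractional values and arbitrary costs, within a factor $22/15=3/2-1/30$. The best ratio previously available for them was the general one, about $3/2-10^{-34}$. The class contains every vertex of the subtour polytope with $2n-3$ nonzero coordinates, the largest possible number. The proof shows that the parities which determine the cost of a tour form a binary matroid that can be covered by four independent sets. This gives a deterministic, strongly polynomial rounding algorithm. If the costs are constant on each link of the hierarchy of tight sets, we obtain the optimal ratio $4/3$.

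\smallskip
\noindent{\footnotesize {\bf keywords}: traveling salesman problem (TSP), integrality gap, cycle cut, matroid partition, nowhere-zero flow, approximation algorithm}
\end{abstract}

\section{Introduction}

Jin, Klein and Williamson~\cite{JKW23} singled out the solutions of the subtour elimination linear program in which every tight set of at least two vertices splits into two tight sets. These \emph{cycle cut} solutions include the classical instances with integrality gap $4/3$. They proved that the half-integral ones can be rounded within the conjectured factor $4/3$, and later that the maximum entropy algorithm achieves $10/7$ on them~\cite{JKW26}. Both results need half-integrality. For other cycle cut solutions, the best bound we know of is the general one: Wolsey's $3/2$~\cite{Wol}, lowered by about $10^{-34}$ by Karlin, Klein and Oveis Gharan~\cite{KKO} and Gurvits, Klein and Leake~\cite{GKL}. The larger gains for arbitrary costs in~\cite{BS,Gupta,HN} also restrict the values of the solution, to multiples of $1/2$ or to $2/3$.

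In this paper we obtain the ratio $22/15$ for every cycle cut solution, with no restriction on its values. This falls short of the $4/3$ conjecture in two ways. We do not treat all solutions of the linear program, and within the class we reach $4/3$ only for special costs (Proposition~\ref{prop:43}).

Our starting point is the work of Schalekamp, Seb\H{o}, Traub and van Zuylen~\cite{SSTZ}, who use matroid partition to control how spanning trees cross a chain of cuts in the $s$--$t$ path TSP. We have a binary tree of cuts instead of a chain, and we apply matroid partition to the parities with which the cuts are crossed. Three ingredients are borrowed. Building a tour from one or two edges between sibling tight sets, according to parity, is the approach of~\cite{JKW23}. Replacing each edge by two arcs to get an integral relaxation is a standard device, see Khuller and Vishkin~\cite{KV}. Passing from a cover by $k$ independent sets to a nowhere-zero $\F_2^k$-flow is Jaeger's argument for the $8$-flow theorem~\cite{Jae}. The main new step is Theorem~\ref{thm:density}, which gives such a cover for parities of \emph{pairs} of edges, to which Jaeger's theorem does not apply.

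Section~\ref{sec:links} defines links, skeletons and their matroid, and reduces the main result to a counting statement. Section~\ref{sec:count} proves that statement, and closes with the algorithm and the case of ratio $4/3$.

Throughout, $G=(V,E)$ is a loopless graph with $n\ge3$ vertices, and parallel edges are allowed. For disjoint $A,B\subseteq V$, let $\delta(A,B)$ be the set of edges between $A$ and $B$, and $\delta(A):=\delta(A,V\setminus A)$. A subscript indicates the graph when necessary. We write $x(X):=\sum_{e\in X}x_e$, and $\sd$ for symmetric difference. An edge set is \emph{even} if all its degrees are even, or equivalently, if it meets every cut in an even number of edges. A \emph{tour} is a multiset of edges that is connected, spans $V$ and has even degrees. For metric costs, a tour can be shortcut to a Hamiltonian circuit of no greater cost.

A \emph{solution of the subtour elimination LP} is a vector $x\in\R^E_{\ge0}$ with $x(\delta(v))=2$ for all $v\in V$ and $x(\delta(U))\ge2$ for all $\emptyset\ne U\subsetneq V$. The set $U$ is \emph{tight} if $x(\delta(U))=2$. We assume that $E$ is the support of $x$.

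\section{Links, Skeletons and Matroids}\label{sec:links}

Fix a \emph{root} $r\in V$. A \emph{hierarchy} is a laminar family $\Hs$ of nonempty subsets of $V\setminus\{r\}$ that contains $V\setminus\{r\}$, and in which each member $W$ with $|W|\ge2$ is the disjoint union of two members. We call such a $W$ an \emph{inner set} and the two members $A,B$ its \emph{children}. The edge set $\delta(A,B)$ is the \emph{link} of $W$. The links and $\delta(r)$ partition $E$, and each $W\in\Hs$ contains exactly $|W|-1$ inner sets, counting $W$ itself.

We call a solution $x$ of the subtour elimination LP a \emph{cycle cut point} if, for some root, there is a hierarchy of tight sets. Every link then has value one, since
\[
2x(\delta(A,B))=x(\delta(A))+x(\delta(B))-x(\delta(W))=2 .
\]

The cycle cut solutions of~\cite{JKW23} are cycle cut points: split $V\setminus\{r\}$ recursively. So is every vertex of the subtour polytope with $2n-3$ nonzero coordinates. Indeed, by the usual uncrossing argument~\cite{CFN}, such a vertex is determined by a laminar family of $2n-3$ tight subsets of $V\setminus\{r\}$, and a laminar family of this size is a hierarchy. Pritchard's vertices with exponentially large denominators~\cite{Pri} are examples.

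\begin{theorem}\label{thm:main}
Let $x$ be a cycle cut point and $c\in\R^E_{\ge0}$. Then $G$ has a tour of cost at most $\frac{22}{15}\,c^\top x$. Given the hierarchy, such a tour can be found deterministically in strongly polynomial time.
\end{theorem}

Since $c$ is arbitrary, it follows by separation that $\frac{22}{15}x$ dominates a convex combination of tours.

We first keep only two edges of each link. A \emph{skeleton} for $\Hs$ is a graph $K$ on $V$, whose edges are copies of edges of $G$, such that
\begin{itemize}
\item[(i)] $|\delta_K(r)|=2$;
\item[(ii)] for each inner set $W$ with children $A,B$, the link $L_W:=\delta_K(A,B)$ has exactly two edges;
\item[(iii)] for each inner set $W$, each child of $W$ is joined to $V\setminus W$ by an edge of $K$.
\end{itemize}
Two copies of the same edge of $G$ are distinct edges of $K$. We do not require $K$ to be $4$-regular or $4$-edge-connected, as it would be for a half-integral point. This is why a cheap skeleton always exists.

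\begin{lemma}\label{lem:skeleton}
If $x$ is a cycle cut point with hierarchy $\Hs$, then there is a skeleton $K$ with
\[
c(\delta_K(r))+\frac12\sum_{W\text{ inner}}c(L_W)\le c^\top x .
\]
\end{lemma}

\begin{proof}
Replace each edge $e\notin\delta(r)$ by two opposite arcs of cost $c_e/2$, and each $e\in\delta(r)$ by one arc of cost $c_e$ entering $r$. Consider the nonnegative weightings of the arcs with
\begin{itemize}
\item total weight $2$ on the arcs leaving $v$, for each $v\ne r$;
\item total weight $2$ on the arcs entering $r$, and total weight $1$ on the arcs from $A$ to $B$, for each ordered pair $(A,B)$ of children of the same set.
\end{itemize}
Each arc occurs in exactly one equation of each kind, so this is a transportation problem. Giving weight $x_e$ to each arc of $e$ is a solution of cost $c^\top x$. Hence there is an integral solution of at most this cost. View it as a multiset of arcs, and let $K$ be the underlying undirected graph. The cost bound, (i) and (ii) hold.

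For $A\in\Hs$, exactly $2|A|$ chosen arcs have their tail in $A$, and exactly $2(|A|-1)$ have both ends in $A$. So two chosen arcs leave $A$. If $A$ is a child of $W$, exactly one of them enters the other child. The second leaves $W$, which proves (iii).
\end{proof}

Fix a skeleton $K$. Its edge sets form a vector space over $\F_2$ under $\sd$, in which the cuts, including the empty one, form a subspace. Let $Q$ be the quotient space, and let $[X]\in Q$ be the class of the edge set $X$. The linear forms on $Q$ are exactly the maps $[X]\mapsto|X\cap Z|\bmod2$ with $Z$ an even edge set of $K$.

\begin{lemma}\label{lem:nonzero}
Each $W\in\Hs$ induces a connected subgraph of $K$. Moreover, $[L_W]\ne0$ for each inner set $W$, and $[\{e\}]\ne0$ for each edge $e$ of $K$.
\end{lemma}

\begin{proof}
The first statement follows from (ii) by induction on $|W|$. The complement of each member of $\Hs$ is connected as well, by induction from the top. Indeed, if $W$ has children $A,B$, then $V\setminus A=(V\setminus W)\cup B$, and (iii) joins these two sets.

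Let $L_W=\{e,f\}$. The sets $A$, $B$ and $V\setminus W$ are connected and pairwise adjacent. Hence $K$ has a circuit through all three that contains $e$ and not $f$. As circuits meet cuts evenly, neither $L_W$ nor $\{e\}$ is a cut. For $W=V\setminus\{r\}$ this circuit contains both edges at $r$, which settles those two edges.
\end{proof}

Our matroid is the linear matroid on the \emph{set} of vectors
\[
P:=\{[L_W]: W\text{ inner}\}\subseteq Q\setminus\{0\}.
\]
Many links may have the same class, for instance those along a path of edges with $x_e=1$. They count as one element of $P$.

\begin{theorem}\label{thm:density}
For every subspace $F$ of $Q$, we have $|P\cap F|\le4\dim F$.
\end{theorem}

We combine this with Edmonds' matroid partition theorem.

\begin{lemma}[Edmonds~\cite{Edm}]\label{lem:edmonds}
The ground set of a matroid can be partitioned into $k$ independent sets if and only if $|Y|\le k\cdot\operatorname{rank}(Y)$ for all its subsets $Y$. Such a partition can be found in polynomial time with an independence oracle.
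\end{lemma}

\begin{proof}[Proof of the bound in Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:density}]
Let $K$ be the skeleton of Lemma~\ref{lem:skeleton}. By Theorem~\ref{thm:density} and Lemma~\ref{lem:edmonds}, $P$ can be partitioned into linearly independent sets $P_1,\dots,P_4$. For each $i$, some linear form on $Q$ equals $1$ on all of $P_i$. So there is an even set $Z_i$ that contains exactly one edge of every link whose class lies in $P_i$.

For each of the $15$ nonempty sets $J\subseteq\{1,2,3,4\}$, let $Z_J$ be the symmetric difference of the $Z_i$ with $i\in J$. For a fixed edge set $X$, the parity of $|X\cap Z_J|$ is a linear function of $J$, so it is odd for either $0$ or $8$ of the sets $J$. If $X$ is a link, this number is $8$.

Obtain $H_J$ from $Z_J$ by adding two copies of the cheaper edge of each link that $Z_J$ misses, and doing the same for $\delta_K(r)$. All degrees remain even. Since $H_J$ meets every link, it connects every member of $\Hs$, and it also meets $\delta_K(r)$. Thus $H_J$ is a tour.

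The set $Z_J$ contains both edges at $r$ or neither, so the edges of $H_J$ at $r$ cost at most $c(\delta_K(r))$. Now let $L_W=\{e,f\}$, where $e$ is the cheaper edge. The $15$ tours together use $8\cdot1+7\cdot2=22$ copies of $e$ and $f$. At most $8$ of these are copies of $f$, so their total cost is at most $14c_e+8c_f\le11\,c(L_W)$. The average cost of the $15$ tours is therefore at most
\[
c(\delta_K(r))+\frac{11}{15}\sum_{W\text{ inner}}c(L_W)\le\frac{22}{15}\,c^\top x .\qedhere
\]
\end{proof}

\section{Counting the Links in a Subspace}\label{sec:count}

It remains to prove Theorem~\ref{thm:density}. Until the end of that proof, all cuts and edge sets are those of $K$.

Fix a subspace $F$, and call an edge set $X$ \emph{null} if $[X]\in F$. Cuts are null, and so are symmetric differences of null sets. Call an inner set $W$ \emph{active} if, for one of its children $A$, some null set $X_W\subseteq\delta(A)$ contains exactly one edge of $L_W$. Let $a(W)$ be the number of active sets contained in $W$, including $W$ itself if it is active.

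We show that each active set contributes one dimension to $F$, and pays for at most four elements of $P\cap F$.

\begin{claim}\label{cl:dim}
We have $\dim F\ge a(V\setminus\{r\})$. The inequality is strict if $\{g\}$ is null for some $g\in\delta(r)$.
\end{claim}

\begin{proof}
Fix $g\in\delta(r)$. It suffices to show that $[\{g\}]$ and the classes $[X_W]$ of the active sets are linearly independent. Suppose that the symmetric difference of some of these edge sets is a cut. As $\{g\}$ is not a cut, some $X_W$ occurs. Choose such a $W$ inclusionwise minimal.

Both children of $W$ are connected, so there is a circuit $C$ inside $W$ containing both edges of $L_W$. Then $|C\cap X_W|=1$ and $g\notin C$. For any other $X_{W'}$ that occurs, each child of $W'$ either contains $W$ or is disjoint from it, so $C\cap X_{W'}=\emptyset$. Thus $C$ meets a cut in exactly one edge, a contradiction.
\end{proof}

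A \emph{null partition} for $W\in\Hs$ is a partition $\Pi$ of $\delta(W)$ into nonempty null sets. Define
\[
T(W,\Pi):=\Big(\{[X]:X\in\Pi\}\cup\{[L_{W'}]: W'\subseteq W\text{ inner},\ L_{W'}\text{ null}\}\Big)\setminus\{0\}.
\]
Let $h(1):=0$, and $h(k):=2k-3$ for $k\ge2$. The latter is the number of edges of a tree with $k$ leaves and all other degrees three. Note that $2k-3\le h(k)\le2k-2$ for all $k\ge1$. We call $\Pi$ \emph{good} if
\[
|T(W,\Pi)|\le h(|\Pi|)+4a(W).
\]

\begin{claim}\label{cl:refine}
A good partition stays good when one of its parts is split into two nonempty null sets.
\end{claim}

\begin{proof}
If $|\Pi|\ge2$, then $h$ increases by $2$, and at most two classes are added. If $|\Pi|=1$, then $h$ increases by $1$. The two new parts together form the cut $\delta(W)$, so they have the same class.
\end{proof}

\begin{claim}\label{cl:good}
Every $W\in\Hs$ has a good partition.
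\end{claim}

\begin{proof}
We use induction on $|W|$. For a singleton, take $\Pi=\{\delta(W)\}$, for which $T(W,\Pi)=\emptyset$.

Let $W$ have children $A,B$ and link $L=\{e,f\}$. Take good partitions $\Pi_A,\Pi_B$, of sizes $k,\ell$, and write $T_A:=T(A,\Pi_A)$ and $T_B:=T(B,\Pi_B)$. Recall that $\delta(A)\cap\delta(B)=L$ and $\delta(A)\sd\delta(B)=\delta(W)$.

We construct a null partition $\Pi$ for $W$ by keeping all parts of $\Pi_A$ and $\Pi_B$ that are disjoint from $L$, and combining the others. Call an element of $T(W,\Pi)$ \emph{new} if it is not in $T_A\cup T_B$. Only $[L]$ and the classes of the combined parts can be new. Put
\[
D:=h(k)+h(\ell)-|T_A\cap T_B|+\#\{\text{new elements}\}.
\]
Then $|T(W,\Pi)|\le D+4a(A)+4a(B)$. So it suffices to show that $D\le h(|\Pi|)$, or that $W$ is active and $D\le2|\Pi|+1$, which is at most $h(|\Pi|)+4$.

\smallskip\noindent
\emph{Case 1: neither partition separates $e$ from $f$, and $L$ is null.}
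By Claim~\ref{cl:refine} we may assume that $L$ is a part of both. By (iii), both $\delta(A)$ and $\delta(B)$ have an edge outside $L$, so $k,\ell\ge2$. Let $\Pi$ consist of the other $k+\ell-2$ parts. Nothing is new, and $[L]\in T_A\cap T_B$ by Lemma~\ref{lem:nonzero}. Hence
\[
D\le(2k-3)+(2\ell-3)-1=h(k+\ell-2).
\]

\noindent
\emph{Case 2: neither partition separates $e$ from $f$, and $L$ is not null.}
Let $X\in\Pi_A$ and $Y\in\Pi_B$ contain $L$. Replace them by $X\sd Y$, which is nonempty because $X\ne L$. Then $|\Pi|=k+\ell-1$, and only $[X\sd Y]$ can be new. If $k,\ell\ge2$, then
\[
D\le(2k-3)+(2\ell-3)+1=h(k+\ell-1).
\]
If $k=1$, then $X=\delta(A)$, so $[X\sd Y]=[Y]$ is not new, and $D\le h(\ell)=h(|\Pi|)$. The case $\ell=1$ is symmetric.

\smallskip\noindent
\emph{Case 3: exactly one partition, say $\Pi_A$, separates $e$ from $f$.}
Then $W$ is active and $k\ge2$. Let $X_e,X_f\in\Pi_A$ contain $e$ and $f$ respectively, let $Y\in\Pi_B$ contain $L$, and put $M:=X_e\sd X_f\sd Y$.

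If $M\ne\emptyset$, replace the three parts by $M$. Then $|\Pi|=k+\ell-2$ and at most two elements are new, so
\[
D\le(2k-3)+(2\ell-2)+2=2|\Pi|+1.
\]
If $M=\emptyset$, delete the three parts. Now $Y=L$, so $\ell\ge2$ and nothing is new. Thus $|\Pi|=k+\ell-3$ and $D\le(2k-3)+(2\ell-3)=2|\Pi|$.

\smallskip\noindent
\emph{Case 4: both partitions separate $e$ from $f$.}
Then $W$ is active and $k,\ell\ge2$. Let $X_e,X_f\in\Pi_A$ and $Y_e,Y_f\in\Pi_B$ be the parts containing $e$ and $f$. Replace them by those of $X_e\sd Y_e$ and $X_f\sd Y_f$ that are nonempty. If $j$ of these two sets are empty, then $|\Pi|=k+\ell-2-j$, and at most $3-j$ elements are new.

If $X_e\sd Y_e=\emptyset$, then $X_e=Y_e=\{e\}$, and $[\{e\}]\in T_A\cap T_B$ by Lemma~\ref{lem:nonzero}. The same holds for $f$. Also $[\{e\}]\ne[\{f\}]$, because $[L]\ne0$. Therefore $|T_A\cap T_B|\ge j$, and
\[
D\le(2k-3)+(2\ell-3)-j+(3-j)=2|\Pi|+1.\qedhere
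\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Let $\Pi$ be a good partition for $W:=V\setminus\{r\}$. Then $P\cap F\subseteq T(W,\Pi)$, and $|\Pi|\le2$ by (i). If $|\Pi|=1$, then $|P\cap F|\le4a(W)\le4\dim F$ by Claim~\ref{cl:dim}. If $|\Pi|=2$, then each edge at $r$ forms a null set. Claim~\ref{cl:dim} then gives $|P\cap F|\le1+4a(W)\le4\dim F$.
\end{proof}

The proof yields the algorithm promised in Theorem~\ref{thm:main}. Solve the transportation problem of Lemma~\ref{lem:skeleton}, whose total supply is $2(n-1)$. Compute the set $P$ by Gaussian elimination over $\F_2$, and partition it into four independent sets by Edmonds' algorithm. Find $Z_1,\dots,Z_4$ by solving four linear systems, and return the cheapest of the $15$ tours. The subspaces and null partitions of this section are needed only in the analysis. For the cycle cut solutions of~\cite{JKW23}, the hierarchy can be computed too: a partition of a tight set $W$ into two tight sets is a minimum cut, of value $1$, of the graph induced on $W$ with capacities $x$.

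Our skeleton is chosen before the parities are known, because this lets us bound its cost. When all edges of a link cost the same, we can choose edges and parities together, and two even sets suffice in place of four.

\begin{proposition}\label{prop:43}
Let $x$ be a cycle cut point, and let $c\in\R^E_{\ge0}$ be constant on each link of its hierarchy. Then $G$ has a tour of cost at most $\frac43\,c^\top x$.
\end{proposition}

\begin{proof}
We assign values in $\F_2^2$ to the edges of $G$, from the top of the hierarchy downwards. When $W$ is reached, the values on $\delta(W)$ are fixed and sum to zero. If $W$ is inner, with children $A,B$, the values on $\delta(A)\cap\delta(W)$ and those on $\delta(B)\cap\delta(W)$ then have a common sum $\tau_W$. We maintain that $\tau_W\ne0$.

To start, each child of $V\setminus\{r\}$ is joined to $r$ by edges of total $x$-value $1$. Pick a cheapest such edge for each child. Give these two edges the same nonzero value, and give value zero to the other edges at $r$.

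Consider an inner set $W$ with link $L$, and let $\tau:=\tau_W$. If its child $A$ has children $A_1,A_2$, let $u_i$ be the sum of the values on $\delta(A_i)\cap\delta(W)$, so that $u_1+u_2=\tau$. Call $e\in L$ \emph{suitable} for $A$ if $u_i\ne0$, where $A_i$ is the child of $A$ containing no end of $e$. If $A$ is a singleton, every edge is suitable for it. Use the same definition for $B$.

Some edge is suitable for $A$. This is clear unless, say, $u_1=\tau$ and $u_2=0$. In that case $\delta(A_1)\cap\delta(W)$ is nonempty, and
\[
x(L\cap\delta(A_2))=1-x(\delta(A_2)\cap\delta(W))=x(\delta(A_1)\cap\delta(W))>0 .
\]
So $L$ has an edge with an end in $A_2$, and this edge is suitable.

If an edge is suitable for both $A$ and $B$, give it the value $\tau$. The invariant then holds for both children. Otherwise take $e$ suitable only for $A$ and $f$ suitable only for $B$. For each of the two children, $e$ and $f$ then end in different children of it, and its sums $u_i$ lie in $\{0,\tau\}$. Give $e$ and $f$ the two values outside $\{0,\tau\}$, which add up to $\tau$. Then $\tau_A,\tau_B\ne0$. In either case, all other edges of $L$ get value zero.

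At the end, the values sum to zero at every vertex. Hence each of the three nonzero linear forms on $\F_2^2$ defines an even set with at most two edges in each link. For each link, two of the three sets contain exactly one of its edges. Complete the sets to tours as in the proof of Theorem~\ref{thm:main}. On average they use $4/3$ edges per link, and their edges at $r$ cost at most $\sum_{e\in\delta(r)}c_ex_e$.
\end{proof}

The ratio in Proposition~\ref{prop:43} is best possible. The classical example has two triangles of $1/2$-edges of cost zero, joined by three long paths of $1$-edges of cost one. It has a hierarchy in which each link is a single $1$-edge or a pair of $1/2$-edges, and its ratio tends to $4/3$. For arbitrary costs, the integrality gap over cycle cut points thus lies between $4/3$ and $22/15$.

\end{document}
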